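\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ipg}[thm]{}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\HH}{H}
\newcommand{\Ctor}{\check{\operatorname{Tor}}{}}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
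\newcommand{\cT}{\mathcal T}
\newcommand{\imp}[2]{\textup{(#1)}$\implies$\textup{(#2)}:}

\begin{document}

\title[Localization of Gorenstein injective modules]
{Localization of Gorenstein injective modules over noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a Gorenstein injective module over a commutative
  noetherian ring can have a localization of infinite Gorenstein
  injective dimension, whereas the Gorenstein injective dimension of a
  finitely generated module never grows under localization. Over any
  given ring, Gorenstein injective modules localize if and only if they
  are closed under direct sums, and if and only if complete homology has
  a uniform annihilation property.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Tate homology is computed from acyclic complexes. Celikbas, Christensen,
Liang, and Piepmeyer \cite{CCLP} showed that it is the completion of Tor,
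and that it agrees with Vogel's stable homology, as long as these
complexes stay acyclic when tensored with injective modules. This
condition defines the \emph{Gorenstein flat} modules. The dual condition
defines the \emph{Gorenstein injective} modules of Enochs and Jenda
\cite{EJ}. Both conditions are tested on modules that are rarely finitely
generated, so it is not clear that they are compatible with the basic
operations of commutative algebra.

Christensen, Frankild, and Holm \cite{CFrH} proved compatibility over
commutative noetherian rings with a dualizing complex. Over such a ring,
Gorenstein injective modules localize, they are closed under filtered
colimits, and their character modules are Gorenstein flat. Moreover,
products of Gorenstein flat modules are Gorenstein flat. Can one do
without the dualizing complex? For localization this problem is discussed
in the survey \cite{CFH}; for the other properties see Enochs and Iacob
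\cite{EI} and Iacob \cite{Ia1,Ia2}. We prove that the answer for
localization is negative in general and positive for finitely generated
modules. We also prove that, ring by ring, the four problems are one and
the same.

\begin{main}
  \textup{(a)} There is a one-dimensional Cohen--Macaulay local ring $R$
  with a prime ideal $\p$ and a Gorenstein injective module $G$ such that
  \[
  \Gid_{R_\p}G_\p=\infty\,.
  \]
  There is also a Cohen--Macaulay normal local domain with this property.

  \textup{(b)} Let $R$ be any commutative noetherian ring. For every
  finitely generated $R$-module $M$ and every prime ideal $\p$ one has
  $\Gid_{R_\p}M_\p\le\Gid_RM$.

  \textup{(c)} Let $R$ be any commutative noetherian ring. Gorenstein
  injective $R$-modules localize if and only if they are closed under
  direct sums, if and only if their character modules are Gorenstein
  flat, if and only if Gorenstein flat $R$-modules are closed under
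  products.
\end{main}

\noindent
Here $\Gid$ denotes Gorenstein injective dimension. Dimension one in part
(a) is optimal, as artinian rings have dualizing complexes. The full
version of part (c) is Theorem \ref{thm:equiv}. Its proof passes through a
condition on annihilators of complete homology, and the same condition is
what fails in the examples. It can fail even when every local ring of $R$
has a dualizing complex. In that case there is a module that is Gorenstein
injective at every prime without being Gorenstein injective; see Example
\ref{exa:hochster}. Along with part (b) we prove that, for finitely
generated modules over a local ring, finiteness of $\Gid$ descends from the
completion. Ascent is due to Foxby and Frankild \cite{FF}.

Among the conditions in Theorem \ref{thm:equiv}, those on character
modules, filtered colimits, and covers were related in \cite{EI,Ia1}. The
closest earlier counterexample known to us is due to Dai and Hu \cite{DH}.
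It concerns products of Gorenstein flat modules over a coherent ring that
is not noetherian. Their ring is built from infinitely many tensor factors
like $k[x,y]/(x,y)^2$. We use two such factors and place one of them in a
formal fiber, of the kind discovered by Ferrand and Raynaud \cite{FR}.

\section{Test modules for total acyclicity}

\noindent
Throughout, $R$ is a commutative noetherian ring. Outside Sections
\ref{sec:exa} and \ref{sec:fg}, unadorned Hom and $\ot$ are taken over
$R$. The injective hull of $R/\p$ is denoted $E(\p)$, the torsion functor
of an ideal $\fa$ is denoted $\Gamma_\fa$, and we set
$(-)^+=\Hom_\ZZ(-,\mathbb Q/\ZZ)$.

\begin{ipg}
  \label{ipg:dfn}
  Let $\cT(R)$ be the class of acyclic complexes $I$ of injective modules
  such that $\Hom(E,I)$ is acyclic for every injective module $E$. Let
  $\cF(R)$ be the class of acyclic complexes $T$ of flat modules such that
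  $E\ot T$ is acyclic for every injective module $E$. In both cases it
  suffices to test the modules $E(\p)$. By adjunction, $T\in\cF(R)$ implies
  $T^+\in\cT(R)$.

  The cycle modules of complexes in $\cT(R)$ are called \emph{Gorenstein
  injective}, and those of complexes in $\cF(R)$ are called
  \emph{Gorenstein flat}. The invariant $\Gid_RM$ is the least length of a
  coresolution of $M$ by Gorenstein injective modules.

  We use the following facts from Holm \cite{Holm}. Gorenstein injective
  modules are closed under products and summands. If two modules in a
  short exact sequence have finite $\Gid$, then so has the third. If $L$
  has finite injective dimension, then $\Ext^i(L,M)=0$ holds for
  $i>\Gid_RM$. In particular, an acyclic complex of injective modules is
  in $\cT(R)$ if all its cycle modules are Gorenstein injective. The
  analogous statement holds for $\cF(R)$.
\end{ipg}

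\begin{ipg}
  \label{ipg:complete}
  Let $T$ be in $\cF(R)$ and set $M=\Coker(T_1\to T_0)$. The homological
  functor $\HH(T\ot-)$ vanishes on injective modules, and the morphism to
  $\Tor(M,-)$ induced by $T\to T_{\ge0}$ is an isomorphism in positive
  degrees. By \cite[lem.~1.9]{CCLP} it is, therefore, \emph{complete
  homology}:
  \[
  \Ctor_i(M,N)\cong\HH_i(T\ot N)\qquad\text{for all } i\in\ZZ\,.
  \]
  By \cite[prop.~2.7]{CCLP} it is also the stable homology of $M$ and $N$.
\end{ipg}

\begin{ipg}
  \label{ipg:cot}
  A module $C$ is \emph{cotorsion} if $\Ext^1(F,C)=0$ holds for every flat
  module $F$. Every module $\Hom(N,E)$ with $E$ injective is cotorsion.
  Bazzoni, Cort\'es-Izurdiaga, and Estrada \cite[thm.~1.3]{BCE} prove that
  an acyclic complex of cotorsion modules has cotorsion cycles. Applied to
  the cone of a semi-injective resolution, this shows that
  \[
  \Hom(F,C)\simeq\RHom(F,C)
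  \]
  holds for every flat module $F$ and every complex $C$ of cotorsion
  modules.

  For $f\in R$ and any complex $C$, the complex $\RHom(R_f,C)$ is the
  homotopy limit of the tower given by multiplication by $f$ on $C$. Thus
  it is zero if $f$ annihilates $\HH(C)$, and it is isomorphic to $C$ if
  $f$ acts bijectively on $\HH(C)$. In the first case $\RHom(R_\p,C)=0$
  holds for every prime $\p$ that does not contain $f$.
\end{ipg}

The next lemma replaces each module $E(\p)$ by a finitely generated one.

\begin{lem}
  \label{lem:test}
  For every prime ideal $\p$ there is a finitely generated $R$-module
  $N(\p)$ with the following properties.
  \begin{itemize}
  \item[(a)] For an acyclic complex $T$ of flat modules, $E(\p)\ot T$ is
    acyclic if and only if $(N(\p)\ot T)_\p$ is acyclic.
  \item[(b)] For an acyclic complex $I$ of injective modules,
    $\Hom(E(\p),I)$ is acyclic if and only if
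    $\RHom(R_\p,\Hom(N(\p),I))=0$.
  \end{itemize}
\end{lem}

\begin{proof}
  Set $E=E(\p)$ and let $K$ be the Koszul complex on generators
  $x_1,\dots,x_n$ of $\p$. The homology of $K\ot E$ has finite length over
  $R_\p$. Truncating a free resolution, one gets a quasi-isomorphism
  \[
  (0\to W\to P_{n-1}\to\cdots\to P_0\to0)\xrightarrow{\ \simeq\ }K\ot E
  \]
  where $W$ and the $P_i$ are finitely generated $R_\p$-modules and the
  $P_i$ are free. Choose a finitely generated $R$-module $N=N(\p)$ with
  $N_\p\cong W$.

  The functors $-\ot T$ and $\Hom(-,I)$ preserve quasi-isomorphisms of
  bounded complexes. They take $R_\p$ to acyclic complexes; for the second
  functor this follows from \ref{ipg:cot}. Hence $K\ot E\ot T$ is acyclic
  if and only if $(N\ot T)_\p$ is so, and $\Hom(K\ot E,I)$ is acyclic if
  and only if
  \[
  \Hom(N_\p,I)\cong\Hom(R_\p,\Hom(N,I))\simeq\RHom(R_\p,\Hom(N,I))
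  \]
  is so. It remains to remove $K$, and we do that one element at a time.
  Let $K'$ be the Koszul complex on $x_2,\dots,x_n$.

  If $K\ot E\ot T$ is acyclic, then $x_1$ acts bijectively on
  $\HH(K'\ot E\ot T)$. This module is $\p$-torsion, so it is zero. If
  $\Hom(K\ot E,I)$ is acyclic, then $x_1$ acts bijectively on the homology
  of $C=\Hom(K'\ot E,I)$, and \ref{ipg:cot} yields
  \[
  C\simeq\Hom(R_{x_1},C)\cong\Hom(R_{x_1}\ot K'\ot E,I)=0\,.
  \]
  Repeating these arguments, one gets that $E\ot T$, respectively
  $\Hom(E,I)$, is acyclic. The converses are clear.
\end{proof}

\section{Comparison of closure properties}

\noindent
We fix modules $N(\p)$ as constructed above. A complex is called
\emph{$\p$-primary} if each of its modules is a direct sum of copies of
$E(\p)$. The first lemma is a variant of the usual local--global argument
with torsion functors.

\begin{lem}
  \label{lem:induction}
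  Let $\cC$ be a subclass of $\cT(R)$ with the following properties.
  \begin{itemize}
  \item[(1)] $\cC$ is closed under filtered colimits.
  \item[(2)] If two terms in a short exact sequence of complexes of
    injective modules are in $\cC$, then so is the third.
  \item[(3)] For every prime $\p$, the class $\cC$ contains each acyclic
    $\p$-primary complex $L$ such that $\Hom(E(\p),L)$ is acyclic.
  \end{itemize}
  Then one has $\cC=\cT(R)$.
\end{lem}

\begin{proof}
  Let $I$ be in $\cT(R)$. For $x\in R$ there is an exact sequence
  $0\to\Gamma_{(x)}I\to I\to I_x\to0$ of complexes of injective modules.
  By induction on the number of generators, $\Gamma_\fa I$ is an acyclic
  complex of injective modules for every ideal $\fa$. We claim that all
  these complexes are in $\cC$; the case $\fa=0$ is the assertion.

  Assume otherwise, and let $\p$ be maximal among the ideals with
  $\Gamma_\p I\notin\cC$. It is a proper ideal, as $\cC$ contains the zero
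  complex. For elements $a,b\notin\p$ with $ab\in\p$ there would be an
  exact sequence
  \[
  0\to\Gamma_{\p+(a,b)}I\to\Gamma_{\p+(a)}I\oplus\Gamma_{\p+(b)}I
  \to\Gamma_\p I\to0\,,
  \]
  as one checks on indecomposable injective modules. This contradicts (2),
  so $\p$ is prime. Consider the degree-wise split exact sequence
  \[
  0\to J\to\Gamma_\p I\to L\to0
  \]
  where $L=(\Gamma_\p I)_\p$ is $\p$-primary and $J$ is the filtered union
  of the complexes $\Gamma_{\p+(f)}I$ for $f\notin\p$. By (1) the complex
  $J$ is in $\cC$ and hence in $\cT(R)$. In particular, $L$ is acyclic.
  The complexes $\Hom(E(\p),J)$ and
  $\Hom(E(\p),\Gamma_\p I)=\Hom(E(\p),I)$ are acyclic, and hence so is
  $\Hom(E(\p),L)$. Now $L$ is in $\cC$ by (3), and then $\Gamma_\p I$ is in
  $\cC$ by (2); a contradiction.
\end{proof}

The following condition is the pivot of this section.
\begin{itemize}
\item[$(*)$] For every prime $\p$ there is an element $f_\p\notin\p$ that
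  annihilates $\HH(N(\p)\ot T)$ for all $T\in\cF(R)$.
\end{itemize}

\begin{lem}
  \label{lem:star}
  If $(*)$ holds, then $\cF(R)$ is closed under products, $I^+$ is in
  $\cF(R)$ for every $I\in\cT(R)$, and $\cT(R)$ has properties
  \textup{(1)--(3)} from Lemma \textup{\ref{lem:induction}}.
\end{lem}

\begin{proof}
  A product of complexes in $\cF(R)$ is an acyclic complex of flat
  modules, and $N(\p)\ot-$ commutes with products. The first assertion
  thus follows from Lemma \ref{lem:test}(a).

  Let $\cC$ be the class of acyclic complexes $I$ of injective modules
  with $I^+\in\cF(R)$. It suffices to show that Lemma \ref{lem:induction}
  applies to $\cC$. For every acyclic complex $I$ of injective modules,
  $I^+$ is an acyclic complex of flat modules, and one has
  \[
  N(\p)\ot I^+\cong\Hom(N(\p),I)^+.
  \]
  By $(*)$ and Lemma \ref{lem:test}(a), the complex $I$ is in $\cC$ if and
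  only if $f_\p$ annihilates $\HH(\Hom(N(\p),I))$ for every $\p$. This
  description proves (1). By \ref{ipg:cot} and Lemma \ref{lem:test}(b) it
  also yields $\cC\subseteq\cT(R)$. Property (2) is immediate from the
  definition of $\cC$.

  Let $L$ be as in (3). Let $x_1,\dots,x_n$ generate $\p$, and let $K_j$
  be the Koszul complex on $x_1^j,\dots,x_n^j$. The colimit of the
  complexes $\Hom(K_j,L)$ is the tensor product of $L$ with the \v Cech
  complex on $x_1,\dots,x_n$. That is $L$ itself, as each $L_{x_i}$ is
  zero. By (1) it suffices to show that $\Hom(K_j,L)$ is in $\cC$, that is,
  that $E(\q)\ot K_j\ot L^+$ is acyclic for every prime $\q$.

  If $\q$ does not contain $\p$, then $E(\q)\ot K_j$ is contractible. If
  $\q$ properly contains $\p$, then $E(\q)\ot L^+=0$ holds, as $L^+$ is a
  complex of $R_\p$-modules. Finally, $\Hom(N(\p),L)$ is a complex of
  $R_\p$-modules, so it is acyclic by Lemma \ref{lem:test}(b). Hence
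  $N(\p)\ot L^+$ is acyclic, and by Lemma \ref{lem:test}(a) so is
  $E(\p)\ot L^+$. This settles the case $\q=\p$.
\end{proof}

The next result contains part (c) of the Main Theorem.

\begin{thm}
  \label{thm:equiv}
  For a commutative noetherian ring $R$ the following conditions are
  equivalent, and they are equivalent to $(*)$.
  \begin{itemize}
  \item[(i)] For every Gorenstein injective $R$-module $G$ and every prime
    $\p$, the $R_\p$-module $G_\p$ is Gorenstein injective.
  \item[(ii)] Gorenstein injective modules are closed under direct sums.
  \item[(iii)] Gorenstein injective modules are closed under filtered
    colimits.
  \item[(iv)] Every module has a Gorenstein injective precover.
  \item[(v)] For every Gorenstein injective module $G$, the module $G^+$
    is Gorenstein flat.
  \item[(vi)] Gorenstein flat modules are closed under products.
  \item[(vii)] If a finitely generated module $N$ and a prime $\p$ satisfy
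    $\Ctor_i(M,N)_\p=0$ for all Gorenstein flat modules $M$ and all
    $i\in\ZZ$, then a single element outside $\p$ annihilates all the
    modules $\Ctor_i(M,N)$.
  \end{itemize}
\end{thm}

\begin{proof}
  By Lemma \ref{lem:star}, condition $(*)$ implies (v) and (vi).

  \imp{vi}{vii} By \ref{ipg:dfn} the class $\cF(R)$ is closed under
  products. Suppose that no element outside $\p$ annihilates all the
  modules $\Ctor_i(M,N)$. By \ref{ipg:complete}, and after a shift, there
  is for each $f\notin\p$ a complex $T(f)\in\cF(R)$ and a class
  $z_f\in\HH_0(N\ot T(f))$ with $fz_f\ne0$. The family $(z_f)$ is an
  element of $\HH_0(N\ot\prod_fT(f))$ that remains non-zero after
  localization at $\p$. This contradicts the hypothesis on $N$.

  \imp{vii}{$*$} By Lemma \ref{lem:test}(a) and \ref{ipg:complete}, the
  module $N(\p)$ satisfies the hypothesis in (vii).

  Enochs and Iacob \cite{EI} prove that over a commutative noetherian ring
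  that satisfies (v), the Gorenstein injective modules are closed under
  filtered colimits and form a covering class. Thus (v) implies (iii) and
  (iv). Clearly (iii) implies (ii). So does (iv), since a precover of a
  direct sum of Gorenstein injective modules is a split surjection.

  \imp{ii}{i} By \ref{ipg:dfn} the class $\cT(R)$ is closed under direct
  sums. Let $I$ be in $\cT(R)$, and let $P$ be a free resolution of $R_\p$
  over $R$. Each complex $P_{\le n}\ot I$ is an iterated extension of
  direct sums of shifts of $I$, so it is in $\cT(R)$. The exact sequence
  \[
  0\to\bigoplus_nP_{\le n}\ot I\to\bigoplus_nP_{\le n}\ot I\to P\ot I\to0
  \]
  of complexes of injective modules shows that $P\ot I$ is in $\cT(R)$.
  For every finitely generated module $N$ one has
  \[
  \Hom(N,P\ot I)\cong P\ot\Hom(N,I)\simeq\Hom(N,I)_\p\cong\Hom(N,I_\p)\,.
  \]
  By Lemma \ref{lem:test}(b) the complex $I_\p$ is in $\cT(R)$. Injective
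  $R_\p$-modules are injective over $R$, so $I_\p$ is in $\cT(R_\p)$.

  \imp{i}{$*$} Suppose that $(*)$ fails at $\p$, and set $N=N(\p)$. For
  each $f\notin\p$ choose $T(f)\in\cF(R)$ with $f\HH_0(N\ot T(f))\ne0$. The
  complex $I=\prod_fT(f)^+$ is in $\cT(R)$, and one has
  \[
  \HH^0(\Hom(N,I))\cong\prod_{f\notin\p}\HH_0(N\ot T(f))^+.
  \]
  A module and its character module have the same annihilator, so this
  product does not vanish at $\p$. On the other hand, $I_\p$ is in
  $\cT(R_\p)$ by (i), and then Lemma \ref{lem:test}(b) shows that
  $\Hom(N,I_\p)\cong\Hom(N,I)_\p$ is acyclic; a contradiction.
\end{proof}

\begin{cor}
  \label{cor:local}
  Assume that every localization $R_\q$ satisfies the conditions in Theorem
  \textup{\ref{thm:equiv}} and that $R$ does not. There is an $R$-module
  $G$ that is not Gorenstein injective although $G_\q$ is Gorenstein
  injective over $R_\q$ for every prime $\q$.
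\end{cor}

\begin{proof}
  Let $\cC$ be the class of complexes $I$ of injective $R$-modules with
  $I_\q\in\cT(R_\q)$ for all $\q$. Lemma \ref{lem:star}, applied to the
  rings $R_\q$, shows that $\cC$ has properties (1)--(3) from Lemma
  \ref{lem:induction}. If there were no module $G$ as claimed, then $\cC$
  would be contained in $\cT(R)$ and hence equal to it. That would yield
  condition (i) for $R$.
\end{proof}

\section{Modules that do not localize}
\label{sec:exa}

\noindent
In this section $k$ is a field, and unadorned tensor products are over
$k$. Set
\[
B=k[x,y]/(x,y)^2\qquad\text{and}\qquad D=\Hom_k(B,k)\,.
\]
Iyengar and Krause \cite{IK} showed that acyclicity and total acyclicity
differ over $B$. We need two explicit complexes that exhibit the
difference in opposite ways. Their tensor product will be totally acyclic.

\begin{ipg}
  \label{ipg:X}
  Let $V$ be a $k$-vector space of countably infinite dimension. Choose an
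  isomorphism $V\to V\oplus V$ with components $\alpha,\beta$, and let
  $\alpha',\beta'$ be the components of its inverse. Let $X$ and $X'$ be
  the complexes with $V\ot B$ in every degree and differentials
  \[
  \partial=\alpha\ot x+\beta\ot y\qquad\text{and}\qquad
  \partial'=\alpha'\ot x+\beta'\ot y\,.
  \]
  The map $v\mapsto(\alpha v,\beta v)$ is bijective, and
  $v\mapsto(\alpha'v,\beta'v)$ is injective but not surjective. Hence $X$
  is acyclic, while every $\HH_i(X')$ is non-zero and annihilated by
  $(x,y)$.

  In the dual basis of $D$, the differentials on $D\ot_BX$ and $D\ot_BX'$
  are given by the maps $(v,w)\mapsto\alpha v+\beta w$ and
  $(v,w)\mapsto\alpha'v+\beta'w$. The first is surjective but not
  injective, and the second is bijective. Hence $D\ot_BX'$ is acyclic,
  while every $\HH_i(D\ot_BX)$ is non-zero and annihilated by $(x,y)$.
\end{ipg}

\begin{lem}
  \label{lem:U}
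  Let $C$ be an artinian Gorenstein local $k$-algebra and set
  $S=B\ot B\ot C$. The complex $U=X\ot X'\ot C$ of free $S$-modules is in
  $\cF(S)$. For every $i\in\ZZ$, the annihilator of
  $\HH_i((D\ot B\ot C)\ot_SU)$ is the kernel of the projection $S\to C$.
\end{lem}

\begin{proof}
  The ring $S$ is artinian and local, and its indecomposable injective
  module is $\Hom_C(S,C)\cong D\ot D\ot C$. By the K\"unneth formula, $U$
  is acyclic because $X$ is, and
  \[
  (D\ot D\ot C)\ot_SU\cong(D\ot_BX)\ot(D\ot_BX')\ot C
  \]
  is acyclic because $D\ot_BX'$ is. The same formula identifies the
  homology of $(D\ot B\ot C)\ot_SU$ with
  $\HH(D\ot_BX)\ot\HH(X')\ot C$, and the last assertion follows from
  \ref{ipg:X}.
\end{proof}

A standard construction lifts such complexes along regular sequences.

\begin{lem}
  \label{lem:lift}
  Let $N$ be an $R$-module and let $\boldsymbol s$ be a sequence that is
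  regular on $R$ and on $N$; set $S=R/(\boldsymbol s)$. For every complex
  $U\in\cF(S)$ of free $S$-modules there is a complex $T\in\cF(R)$ of free
  $R$-modules with
  \[
  \HH(N\ot_RT)\cong\HH((N/\boldsymbol sN)\ot_SU)\,.
  \]
\end{lem}

\begin{proof}
  By induction it suffices to treat a single element $s$. Lift $U$ to a
  graded free $R$-module $F$ with an endomorphism $\delta$ of degree $-1$,
  and write $\delta^2=sh$. As $s$ is regular, $h$ commutes with $\delta$.
  Therefore,
  \[
  T_i=F_i\oplus F_{i-1}\qquad\text{and}\qquad
  \partial(a,b)=(\delta a+sb,\,-ha-\delta b)
  \]
  define a complex.

  Let $L$ be a module on which $s$ is regular. Reduction of the first
  coordinate is a surjective morphism $L\ot_RT\to(L/sL)\ot_SU$. A cycle
  $(sa,b)$ in its kernel has $b=-\delta a$, so it is the boundary of
  $(0,a)$. Hence the morphism is a quasi-isomorphism. With $L=R$ this
  shows that $T$ is acyclic, and with $L=N$ it gives the displayed
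  isomorphism.

  Let $E$ be an injective $R$-module; the $S$-module $E'=(0:_Es)$ is
  injective. The assignment $b\mapsto(0,b)$ embeds the shift of the
  acyclic complex $E'\ot_SU$ into $E\ot_RT$. Let $(a,b)$ represent a cycle
  in the cokernel, so that $\delta a+sb=0$. As $E$ is divisible by $s$, one
  can write $a=sc$. Then $(a,b)-\partial(0,c)=(0,b+\delta c)$ holds, and
  $b+\delta c$ is annihilated by $s$. Thus the cokernel is acyclic, and so
  is $E\ot_RT$.
\end{proof}

\begin{prp}
  \label{prp:criterion}
  Let $\p$ be a prime ideal in $R$ and let $N$ be a finitely generated
  $R$-module such that $N_\p$ has finite injective dimension. Assume that
  for every $f\notin\p$ there exist a sequence $\boldsymbol s$, regular on
  $R$ and on $N$, an artinian Gorenstein local $k$-algebra $C$, and
  compatible isomorphisms
  \[
  R/(\boldsymbol s)\cong B\ot B\ot C\qquad\text{and}\qquad
  N/\boldsymbol sN\cong D\ot B\ot C
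  \]
  such that $f$ has non-zero image in $C$. There is then a Gorenstein
  injective $R$-module $G$ with $\Gid_{R_\p}G_\p=\infty$.
\end{prp}

\begin{proof}
  By Lemmas \ref{lem:U} and \ref{lem:lift} there is for each $f\notin\p$ a
  complex $T(f)\in\cF(R)$ with $f\HH_i(N\ot_RT(f))\ne0$ for every
  $i\in\ZZ$. The complex $I=\prod_fT(f)^+$ is in $\cT(R)$; let $G$ be its
  module of cycles in degree $0$. For $i\ge1$ one has
  \[
  \Ext^i_R(N,G)\cong\HH^i(\Hom_R(N,I))\cong
  \prod_{f\notin\p}\HH_i(N\ot_RT(f))^+.
  \]
  In the factor indexed by $f$, choose an element that is not annihilated
  by $f$. The resulting family is not annihilated by any element outside
  $\p$. Hence $\Ext^i_{R_\p}(N_\p,G_\p)\ne0$ holds for all $i\ge1$, and
  \ref{ipg:dfn} yields $\Gid_{R_\p}G_\p=\infty$.
\end{proof}

\begin{ipg}
  \label{ipg:Q}
  Let $k$ be a prime field, and let $Q$ be a noetherian local domain with
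  completion $B[[t_1,\dots,t_d]]$. For $d=1$ such a domain exists by Lech's
  theorem \cite{Lech}, according to which every complete local ring of
  positive depth that contains a field is the completion of a domain. The
  first examples of this kind are in \cite{FR}. For $d=2$ and
  $k=\mathbb Q$ one can take $Q$ to be factorial, as Heitmann
  \cite{Heit} proves that every complete local $\mathbb Q$-algebra of depth
  at least $2$ is the completion of a factorial domain.

  The ring $Q$ is Cohen--Macaulay and contains $k$. For $n\ge1$ the ideal
  $(t_1^n,\dots,t_d^n)$ is primary to the maximal ideal of $\widehat Q$, so
  it is extended from an ideal in $Q$. That ideal also needs $d$
  generators. Thus there is a $Q$-regular sequence $\boldsymbol s_n$ with
  \[
  Q/(\boldsymbol s_n)\cong B\ot C_n\qquad\text{where}\qquad
  C_n=k[t_1,\dots,t_d]/(t_1^n,\dots,t_d^n)\,.
  \]
  A non-zero element of $Q$ is regular on $\widehat Q$, so it lies outside
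  the nilpotent ideal $(x,y)\widehat Q$. It follows that its image in $C_n$
  is non-zero for $n\gg0$.
\end{ipg}

The next two examples prove part (a) of the Main Theorem.

\begin{exa}
  \label{exa:one}
  Take $Q$ as in \ref{ipg:Q} with $d=1$. The ring $R=B\ot Q$ is a
  one-dimensional Cohen--Macaulay local ring whose only minimal prime is
  $\p=(x,y)R$. Set $N=D\ot Q$. With $L$ the field of fractions of $Q$, the
  module $N_\p=D\ot L$ is injective over $R_\p=B\ot L$. As $R/\p=Q$, the
  sequences $\boldsymbol s_n$ verify the hypothesis of Proposition
  \ref{prp:criterion}. Thus there is a Gorenstein injective $R$-module $G$
  with $\Gid_{R_\p}G_\p=\infty$.
\end{exa}

\begin{exa}
  \label{exa:normal}
  Take $Q$ as in \ref{ipg:Q}, factorial and with $d=2$. The ring
  $A=k[u^3,u^2v,uv^2,v^3]$ is Cohen--Macaulay; let $\n$ be its irrelevant
  maximal ideal and $\omega$ its canonical module. The sequence $u^3,v^3$
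  is regular on $A$ and on $\omega$, with quotients isomorphic to $B$ and
  $D$.

  The ring $A\ot Q$ is a Veronese subring of $Q[u,v]$, so it is a normal
  domain. Let $R$ be its localization at the maximal ideal generated by
  $\n$ and the maximal ideal of $Q$. It is Cohen--Macaulay of dimension
  four. Set $\p=\n R$ and $N=\omega\ot_AR$. One has $R/\p=Q$, and $N_\p$ is
  a canonical module for $R_\p$. Proposition \ref{prp:criterion} applies
  with the sequences $u^3,v^3,\boldsymbol s_n$.
\end{exa}

Formal fibers are not the only source of such examples.

\begin{exa}
  \label{exa:hochster}
  In the ring $\bigotimes_{i\ge1}k[t_i^3,t_i^4,t_i^5]$ set
  $\m_i=(t_i^3,t_i^4,t_i^5)$, and let $Q$ be the localization at the
  complement of $\bigcup_i\m_i$. By Hochster \cite[prop.~1]{Hoch}, the ring
  $Q$ is a noetherian domain whose maximal ideals are the $\m_iQ$, and each
  non-zero element lies in only finitely many of them. The localization at
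  $\m_iQ$ is a localization of $L_i[t_i^3,t_i^4,t_i^5]$, where $L_i$ is the
  field $k(t_j\mid j\ne i)$. The element $t_i^3$ lies in no other maximal
  ideal, so one has $Q/(t_i^3)\cong B\ot L_i$.

  Proposition \ref{prp:criterion} now applies to $R=B\ot Q$, with
  $\p=(x,y)R$, $N=D\ot Q$, $\boldsymbol s=t_i^3$, and $C=L_i$. Hence
  Gorenstein injective $R$-modules do not localize. Yet every local ring of
  $R$ is essentially of finite type over a field. It therefore has a
  dualizing complex and satisfies \ref{thm:equiv}(i) by
  \cite[prop.~5.5]{CFrH}. By Corollary \ref{cor:local} there is an
  $R$-module that is Gorenstein injective at every prime but not Gorenstein
  injective.
\end{exa}

Over the three rings above, every condition in Theorem \ref{thm:equiv}
fails. The last example shows that the conditions do not pass to quotient
rings, and that they can hold in spite of the formal fiber that caused the
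failure in Example \ref{exa:one}.

\begin{exa}
  Let $R$ be as in Example \ref{exa:one}, and let $R'=R\ltimes k\varepsilon$
  be its trivial extension by the residue field. It has two prime ideals,
  $\p'\subset\m'$, and its formal fiber at $\p'$ is that of $R$ at $\p$. We
  claim that $R'$ satisfies $(*)$ with $f_{\p'}=f_{\m'}=1$.

  As $R'$ is not Gorenstein, the Koszul complex on generators of $\m'$ has
  infinite injective dimension. Its Matlis dual is, therefore, not perfect,
  so $N(\m')$ is not free. Let $F_1\to F_0$ be a minimal presentation of
  $N(\m')$. Its kernel lies between $\varepsilon F_1$ and $\m'F_1$, and
  $\varepsilon F_1$ is a summand of $\m'F_1$. Thus $k$ is a summand of a
  second syzygy of $N(\m')$.

  Let $T$ be in $\cF(R')$. By Lemma \ref{lem:test}(a) the complex
  $N(\m')\ot_{R'}T$ is acyclic, and hence so is $k\ot_{R'}T$. It follows
  that $Y\ot_{R'}T$ is acyclic for every bounded complex $Y$ with homology
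  of finite length. Apply this to the cone of multiplication by a parameter
  $s$ on $N(\p')$. One gets that $s$ acts bijectively on
  $\HH(N(\p')\ot_{R'}T)$. This module thus equals its localization at
  $\p'$, which is zero by Lemma \ref{lem:test}(a).
\end{exa}

\section{Finitely generated modules}
\label{sec:fg}

\noindent
We now prove part (b) of the Main Theorem. The point is that a finitely
generated module of finite Gorenstein injective dimension forces dualizing
complexes to ascend along certain flat maps.

\begin{ipg}
  \label{ipg:bass}
  Let $A$ be a local ring with a dualizing complex $D$. The \emph{Bass
  class} $\cB(A)$ consists of the complexes $Z$ such that $Z$ and
  $X=\RHom_A(D,Z)$ have bounded homology and the evaluation map
  $D\lot_AX\to Z$ is an isomorphism. The unit $X\to\RHom_A(D,D\lot_AX)$ is
  then an isomorphism as well. A complex with bounded homology is in
  $\cB(A)$ if and only if it has finite Gorenstein injective dimension; see
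  \cite[thm.~4.4]{CFrH}.

  Over any commutative noetherian ring, a module $M$ with $\Gid_RM$ finite
  satisfies
  \begin{equation*}
    \tag{$\dagger$}
    \Gid_RM=\sup\{\operatorname{depth}R_\q-\operatorname{width}_{R_\q}M_\q
    \mid\q\in\operatorname{Spec}R\}\,;
  \end{equation*}
  see Christensen and Sather-Wagstaff \cite[thm.~C]{CSW}. In particular,
  $\Gid_RM$ is at most $\dim R$.
\end{ipg}

The next lemma is in the spirit of Kimura's theorem \cite{Kim} that a local
ring is Gorenstein if it has a complex whose depth, Gorenstein flat
dimension, and Gorenstein injective dimension are all finite.

\begin{lem}
  \label{lem:descent}
  Let $A\to A'$ be a flat local homomorphism of local rings with dualizing
  complexes $D$ and $D'$, and let $M\ne0$ be a finitely generated
  $A$-module. If $M\ot_AA'$ is in $\cB(A')$, then $D\ot_AA'$ is a dualizing
  complex for $A'$ and $M$ is in $\cB(A)$.
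\end{lem}

\begin{proof}
  In this proof, unadorned derived functors are over $A'$. The complex
  $C=D\ot_AA'$ is semidualizing. So is $\omega=\RHom(C,D')$, and one has
  $C\lot\omega\simeq D'$; see \cite[2.12 and 4.4]{Chr}. Set $Z=M\ot_AA'$.
  Biduality for $M$ with respect to $D$ yields, by flat base change,
  biduality for $Z$ with respect to $C$. By \cite[thm.~4.7]{Chr} this
  implies that the unit $Z\to\RHom(\omega,\omega\lot Z)$ is an isomorphism.

  Set $X=\RHom(D',Z)$, so that $Z\simeq D'\lot X$, and set
  $W=\omega\lot D'$. The unit $X\to\RHom(W,W\lot X)$ is the composite
  \[
  X\to\RHom(D',D'\lot X)\to\RHom(D',\RHom(\omega,\omega\lot D'\lot X))
  \]
  of two isomorphisms. By adjunction, every endomorphism of $W\lot X$ in
  the derived category has the form $1\ot e$ for an endomorphism $e$ of
  $X$.

  Let $\sigma$ be the automorphism of $W\simeq\omega\lot\omega\lot C$ that
  interchanges the first two factors, and write $\sigma\ot1=1\ot e$. Let
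  $\ell$ be the residue field of $A'$. By the K\"unneth formula, the
  induced maps satisfy $\bar\sigma\ot1=1\ot\bar e$ on
  \[
  \HH(W\lot\ell)\ot_\ell\HH(X\lot\ell)\,.
  \]
  The second factor is non-zero by Nakayama's lemma, so $\bar\sigma$ is
  multiplication by a scalar. But $\bar\sigma$ is the signed interchange of
  the first two factors in
  \[
  \HH(\omega\lot\ell)\ot_\ell\HH(\omega\lot\ell)\ot_\ell\HH(C\lot\ell)\,,
  \]
  and all three factors are non-zero. Hence $\HH(\omega\lot\ell)$ is
  one-dimensional, which means that $\omega$ is a shift of $A'$. Thus $C$
  is a shift of $D'$.

  The conditions for $Z$ to be in $\cB(A')$ are now obtained by applying
  $-\ot_AA'$ to the conditions for $M$ to be in $\cB(A)$. The latter hold
  by faithful flatness.
\end{proof}

For a prime $\p$ we write $\widehat{R_\p}$ for the completion of $R_\p$,
and for a finitely generated module $M$ we set
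$\widehat{M_\p}=M\ot_R\widehat{R_\p}$.

\begin{thm}
  \label{thm:fg}
  Let $M$ be a finitely generated $R$-module and consider the conditions:
  \begin{itemize}
  \item[(i)] $\Gid_RM$ is finite.
  \item[(ii)] $\widehat{M_\m}$ is in $\cB(\widehat{R_\m})$ for every
    maximal ideal $\m$.
  \item[(iii)] $\widehat{M_\p}$ is in $\cB(\widehat{R_\p})$ for every prime
    ideal $\p$.
  \end{itemize}
  One has \textup{(i)}$\implies$\textup{(ii)}$\implies$\textup{(iii)}, and
  the three conditions are equivalent if $R$ has finite Krull dimension.
\end{thm}

\begin{proof}
  \imp{i}{ii} For local rings this is in \cite{FF}; we include an argument
  that covers the general case. Let $J$ be an injective resolution of $M$.
  There is a complex $I\in\cT(R)$ that agrees with $J$ in high
  cohomological degrees. Set $S=\widehat{R_\m}$ and let $K$ be the Koszul
  complex on generators of $\m$.

  The complex $\Gamma_\m I$ is an acyclic complex of injective $S$-modules,
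  and the complex $\Hom_S(E(\m),\Gamma_\m I)=\Hom_R(E(\m),I)$ is acyclic.
  For every other indecomposable injective $S$-module $E$, the complex
  $K\ot_RE$ is contractible. Hence $\Hom_R(K,\Gamma_\m I)$ is in $\cT(S)$.
  In high degrees it agrees with $\Hom_R(K,\Gamma_\m J)$, which is an
  injective resolution over $S$ of $\Hom_R(K,\widehat{M_\m})$. By
  \ref{ipg:bass} the latter complex is in $\cB(S)$.

  Let $D$ be a dualizing complex for $S$. The complex
  $\RHom_S(D,\widehat{M_\m})$ and the cone of the evaluation map have
  degree-wise finitely generated homology. For such complexes, Nakayama's
  lemma shows that boundedness and acyclicity can be checked after applying
  $\Hom_R(K,-)$. Thus $\widehat{M_\m}$ is in $\cB(S)$.

  \imp{ii}{iii} We may assume $M_\p\ne0$. Choose a maximal ideal
  $\m\supseteq\p$ and a prime $\mathfrak P$ in $S=\widehat{R_\m}$ that lies
  over $\p$. Dualizing complexes are preserved by localization and
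  completion, so $M\ot_R\widehat{S_{\mathfrak P}}$ is in
  $\cB(\widehat{S_{\mathfrak P}})$. Now apply Lemma \ref{lem:descent} to
  the flat local homomorphism
  $\widehat{R_\p}\to\widehat{S_{\mathfrak P}}$.

  \imp{iii}{i} Assume that $d=\dim R$ is finite. We first show that
  $\Gid_R\widehat{M_\p}\le d$ holds for every prime $\p$. Set
  $S=\widehat{R_\p}$ and let $J$ be an injective resolution of
  $\widehat{M_\p}$ over $S$. By \ref{ipg:bass} there is a complex
  $I\in\cT(S)$ that agrees with $J$ in cohomological degrees $\ge d$.
  Choose elements $x_1,\dots,x_c$ in $R$ that form a system of parameters
  for $R_\p$. Let $P$ be the telescope complex on these elements. It is a
  complex of free $R$-modules, concentrated in cohomological degrees
  $0,\dots,c$, and quasi-isomorphic to the \v Cech complex.

  Injective $S$-modules are injective over $R$, so $\Hom_R(P,I)$ is an
  acyclic complex of injective $R$-modules. For a prime $\q$ in $R$ one has
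  \[
  \Hom_R(E(\q),\Hom_R(P,I))\cong\Hom_S(P\ot_RE(\q)\ot_RS,I)\,.
  \]
  The bounded complex $P\ot_RE(\q)\ot_RS$ is zero for $\q\not\subseteq\p$,
  acyclic for $\q\subsetneq\p$, and quasi-isomorphic to the injective
  $S$-module $E(\p)$ for $\q=\p$. Hence $\Hom_R(P,I)$ is in $\cT(R)$. In
  degrees $\ge d$ it agrees with $\Hom_R(P,J)$. That is a complex of
  injective $R$-modules, zero in degrees below $-c$, and it is
  quasi-isomorphic to $\widehat{M_\p}$ because this module is complete.
  This proves $\Gid_R\widehat{M_\p}\le d$.

  Flat $R$-modules have projective dimension at most $d$; see \cite{RG}.
  Every flat module $F$ embeds in the flat cotorsion module $F^{++}$ with
  flat cokernel. Consequently, there is an exact sequence
  \[
  0\to R\to F^0\to\cdots\to F^d\to0
  \]
  with each $F^i$ flat and cotorsion, and it stays exact under $M\ot_R-$.
  By Enochs \cite{En}, a flat cotorsion module is a product of completions
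  of free $R_\p$-modules, so it is a summand of a product of modules
  $\widehat{R_\p}$. Thus $M\ot_RF^i$ is a summand of a product of modules
  $\widehat{M_\p}$, whence $\Gid_R(M\ot_RF^i)\le d$. It follows from
  \ref{ipg:dfn} that $\Gid_RM$ is finite.
\end{proof}

The following corollary completes the proof of the Main Theorem.

\begin{cor}
  Let $M$ be a finitely generated $R$-module. For every prime ideal $\p$
  one has $\Gid_{R_\p}M_\p\le\Gid_RM$. If $R$ is local, then $\Gid_RM$ is
  finite if and only if $\Gid_{\widehat R}\widehat M$ is finite.
\end{cor}

\begin{proof}
  For the inequality we may assume that $\Gid_RM$ is finite. Condition
  \ref{thm:fg}(iii) then holds for $M$, and hence for the module $M_\p$
  over the finite-dimensional ring $R_\p$. Thus $\Gid_{R_\p}M_\p$ is
  finite, and the inequality follows from $(\dagger)$. In view of
  \ref{ipg:bass}, the last assertion is the equivalence of (i) and (ii) in
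  Theorem \ref{thm:fg}.
\end{proof}

\end{document}
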